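\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[A short proof of Le's formula]{A short proof of Le's formula for broken circuit complexes of series-parallel networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a series-parallel network and $(h_0,\ldots,h_s)$ the $h$-vector of its broken circuit complex. Le expressed $h_{s-1}-h_1$ through the nest intervals of an arbitrary ear decomposition of $G$. We give a short elementary proof of this formula. If $G$ is built from a triangle by subdividing and duplicating edges, then both sides count the non-adjacent pairs of vertices between which an edge was once duplicated.
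\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a loopless matroid with a linearly ordered ground set. Removing the least element from a circuit gives a \emph{broken circuit}, and the sets that contain no broken circuit form the \emph{broken circuit complex} of $M$. The notion goes back to Whitney \cite{Wh}, who used it to interpret the coefficients of the chromatic polynomial. It was carried over to matroids by Rota \cite{Ro} and Brylawski \cite{Br77}.

Write $(h_0,\ldots,h_s)$, with $h_s\neq0$, for the $h$-vector of this complex. Its failure to be symmetric is measured by the numbers $\delta_i(M)=h_{s-i}-h_i$ for $i\leq\lfloor s/2\rfloor$; for larger $i$ one puts $\delta_i(M)=0$. If $M=M(G)$ is the cycle matroid of a series-parallel network $G$, then $\delta_0(M)=0$ by a theorem of Brylawski \cite{Br71}. The main theorem of Le's paper \cite[Theorem 4.8]{Le} determines the next number. It says that every ear decomposition $\Pi$ of $G$ satisfies
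\begin{equation}\label{eq:main}
\delta_1(M(G))=p_2(G;\Pi).
\end{equation}
Here $p_2(G;\Pi)$ counts the nest intervals $I$ such that neither $I$ nor any ear with nest interval $I$ is a single edge (see Section \ref{sec:ears} for the definitions).

Le's proof removes, at each step, all ears over a suitably chosen nest interval. It requires the existence and the properties of such intervals \cite[Lemmas 4.4, 4.5]{Le} and a study of contractions in removable series classes \cite[Section 3]{Le}. It also draws on parallel connections of matroids, on Brylawski's characterizations of series-parallel networks, and on Eppstein's theorem on nested ear decompositions \cite{Ep}.

The purpose of this paper is to prove \eqref{eq:main} without these tools. We build $G$ from a triangle by subdividing and duplicating edges, and we \emph{mark} a pair of vertices whenever an edge between them is duplicated. Two independent inductions along this construction show the following.
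\begin{enumerate}[\rm(a)]
\item The number $\delta_1$ grows by one when the last remaining edge between a marked pair is subdivided, and it does not change otherwise (Proposition \ref{pr:delta}).
\item In every ear decomposition, the pairs of ends of the ears are exactly the marked pairs (Lemma \ref{lm:ears}).
\end{enumerate}
Hence both sides of \eqref{eq:main} count the non-adjacent marked pairs (Theorem \ref{th:main}). The only result quoted in the proof is Whitney's broken circuit theorem.

Several ingredients have predecessors. The invariance of the beta invariant under series and parallel extensions, and its values on a series-parallel network and its one-edge deletions, belong to the work of Crapo \cite{Cr} and Brylawski \cite{Br71}; we reprove what we need. The jump in (a) is a one-edge relative of \cite[Corollaries 3.2, 3.3]{Le}. Juhnke-Kubitzke and Le \cite[Lemma 3.2]{JL} later gave a recurrence for all $\delta_i$ along a removable series class, and a two-terminal recursion for the whole $h$-polynomial appears in \cite[Proposition 7.4]{Mi}. What shortens the proof here is that the marks record at once the jumps of $\delta_1$ and the ends of the ears.

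Section 2 contains the background. We prove (a) in Section 3, and (b) and formula \eqref{eq:main} in Section 4. Section 5 gives two applications, one of which is Le's companion formula for the remaining nest intervals.

\section{Background}

\subsection{Series-parallel networks}

Graphs are finite and may have parallel edges. To \emph{subdivide} an edge with ends $u,v$ is to replace it by two new edges $uw$ and $wv$, where $w$ is a new vertex. To \emph{duplicate} it is to replace it by two new edges with ends $u,v$. Thus in both operations the old edge disappears, while all vertices are kept.

A \emph{block} is a connected graph with a connected cycle matroid. For a loopless connected graph with at least three vertices, this means that there is no cut vertex. A \emph{series-parallel network} is a block that arises from $K_2$ by a sequence of the two operations.

\begin{lemma}\label{lm:triangle}
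A series-parallel network with at least three vertices arises from a triangle by subdividing and duplicating edges.
\end{lemma}

\begin{proof}
Just before the first subdivision, the graph consists of $k$ parallel edges. If $k=1$, the subdivision creates a cut vertex, which survives all later steps. So $k\geq2$, and the resulting graph also arises from a triangle by $k-2$ duplications.
\end{proof}

\subsection{Broken circuit complexes}

Let $H$ be a graph with $r+1$ vertices, and let $P(H;q)$ be its chromatic polynomial. Define the polynomial
\begin{equation}\label{eq:h}
h(H;x)=(-1)^r\,\frac{P(H;1-x)}{1-x},
\end{equation}
and denote by $\beta(H)$ and $\gamma(H)$ its coefficients of $x$ and $x^2$, respectively. For a triangle, $h(H;x)=x^2+x$.

Suppose that $H$ is connected and loopless, and let $f_i$ be the number of $i$-element faces of the broken circuit complex of $M(H)$. The $h$-vector is defined by $\sum_i h_ix^{r-i}=\sum_i f_i(x-1)^{r-i}$. Whitney's theorem \cite{Wh} states that $P(H;q)=\sum_i(-1)^if_iq^{r+1-i}$, so that
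\[
h(H;x)=h_0x^r+h_1x^{r-1}+\cdots+h_r .
\]
The one-element faces are the least edges of the parallel classes. Therefore
\begin{equation}\label{eq:h1}
h_1=f_1-r,\quad\text{where $f_1$ is the number of adjacent pairs of vertices.}
\end{equation}

The following standard rules come from counting colorings. They do not require $H$ to be connected.

\begin{lemma}\label{lm:rules}
Let $e$ be an edge of a loopless graph $H$.
\begin{enumerate}[\rm(i)]
\item Duplicating $e$ does not change $h(H;x)$.
\item Subdividing $e$ adds $x\,h(H-e;x)$ to $h(H;x)$.
\item $h(H;x)$ is divisible by $x$.
\item Suppose that $H$ has at least two edges. Then neither operation changes $\beta(H)$. If moreover $H$ has a vertex of degree $1$, then $\beta(H)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear, and (iii) says that $P(H;1)=0$.

Let $H'$ be obtained by subdividing $e$. A proper $q$-coloring of $H-e$ extends to the new vertex in $q-2$ ways if it is proper on $H$, and in $q-1$ ways otherwise. So $P(H';q)=(q-1)P(H-e;q)-P(H;q)$, which is (ii).

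The first claim of (iv) follows from (i), (ii), and (iii) applied to $H-e$. If $w$ has degree $1$, then $P(H;q)=(q-1)P(H-w;q)$. Thus $h(H;x)=x\,h(H-w;x)$, and this is divisible by $x^2$ by (iii).
\end{proof}

\section{Subdividing and duplicating edges}

In this section we compute $\delta_1$ without reference to ears. Let $G$ be a graph with a fixed construction from a triangle by subdivisions and duplications. Call a pair of vertices \emph{marked} if some step of the construction duplicates an edge between them. Each intermediate graph carries the marks made up to that point.

\begin{lemma}\label{lm:beta}
We have $\beta(G)=1$. Moreover, let $e$ be an edge of $G$ with ends $u,v$.
\begin{enumerate}[\rm(i)]
\item If $\{u,v\}$ is marked, then $\beta(G-e)=1$.
\item If $\{u,v\}$ is not marked, then $\beta(G-e)=0$ and no edge is parallel to $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle has $\beta=1$, and hence so does every graph of the construction, by Lemma \ref{lm:rules}(iv). Let $G_0$ be the first of these graphs that contains $e$. Since $e$ is still present in $G$, the later steps act on other edges. They turn $G_0-e$ into $G-e$, so $\beta(G-e)=\beta(G_0-e)$ by the same lemma.

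If $e$ was created by a duplication, then $\{u,v\}$ is marked. In this case $G_0-e$ is a copy of the graph preceding $G_0$, so $\beta(G_0-e)=1$.

Otherwise, $G_0$ is the triangle or one end of $e$ has just been created by a subdivision. Then $G_0-e$ has a vertex of degree $1$, so $\beta(G_0-e)=0$. Furthermore, in $G_0$ the pair $\{u,v\}$ is unmarked and is joined by $e$ alone. Only a step acting on $e$ could change this, so it remains true in $G$.
\end{proof}

\begin{proposition}\label{pr:delta}
The number of marked pairs that are not adjacent in $G$ is $\delta_1(M(G))$.
\end{proposition}

\begin{proof}
Let $G$ have $r+1$ vertices. As $h_r=0$ and $h_{r-1}=\beta(G)=1$, we have $s=r-1$ and
\[
\delta_1(M(G))=\gamma(G)-h_1 .
\]
(For $r=2$ both sides are $0$.) The proposition holds for the triangle, so it suffices to check that one more step changes both numbers equally.

A duplication changes neither $h(G;x)$ nor adjacency, and the pair that it marks is adjacent. So both numbers stay the same.

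Now subdivide an edge $e$ of $G$ with ends $u,v$. No mark changes, and $\{u,v\}$ is the only pair of old vertices whose adjacency can change. By Lemma \ref{lm:rules}(ii), $\gamma$ grows by $\beta(G-e)$. We gain one vertex and two adjacent pairs, so by \eqref{eq:h1}, $h_1$ grows by $1$ if $u,v$ stay adjacent, and by $0$ if they do not. Lemma \ref{lm:beta} leaves three cases, with the following increments.
\[
\begin{array}{l|ccc}
\text{the pair }\{u,v\} & \gamma & h_1 & \delta_1\\ \hline
\text{is not marked} & 0&0&0\\
\text{is marked and stays adjacent} & 1&1&0\\
\text{is marked and ceases to be adjacent} & 1&0&1
\end{array}
\]
In each case the last entry is also the increase in the number of non-adjacent marked pairs.
\end{proof}

\begin{example}
Duplicate a side of a triangle and subdivide the two copies in turn. The $h$-polynomial passes from $x^2+x$ to $x^3+2x^2+x$, and then to $x^4+2x^3+3x^2+x$. The final graph is $K_{2,3}$. Its single marked pair is no longer adjacent, and indeed $\delta_1=3-2=1$.
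\end{example}

\section{Ear decompositions and marked pairs}\label{sec:ears}

We now show that every ear decomposition finds the marked pairs, and we deduce the main theorem. Our terminology is that of \cite[Section 4]{Le}.

An \emph{ear decomposition} $\Pi=(\pi_1,\ldots,\pi_n)$ of a graph divides its edges into a cycle $\pi_1$ of length at least $2$ and paths $\pi_2,\ldots,\pi_n$. For $i\geq2$, the two distinct ends of $\pi_i$ must lie on earlier ears, and its internal vertices must not. We call these two ends the \emph{end pair} of $\pi_i$. All vertices of $\pi_1$ count as internal. Thus each vertex is internal to exactly one ear, namely the first ear that contains it.

The ear $\pi_i$ is \emph{nested} in an earlier ear $\pi_j$ if $\pi_j$ contains both ends of $\pi_i$, at least one of them as an internal vertex. The subpath of $\pi_j$ between these ends is then the \emph{nest interval} of $\pi_i$. For $j=1$ one takes the shorter of the two arcs, with a fixed choice for each pair of ends in case of a tie. For a nest interval $I$, let $\ell(I)$ be the least length among $I$ and the ears whose nest interval is $I$. Then $p_1(G;\Pi)$ counts the nest intervals with $\ell(I)=1$, and $p_2(G;\Pi)$ counts those with $\ell(I)>1$.

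In a series-parallel network, every ear after the first is nested in an earlier one. This is part of Eppstein's theorem \cite{Ep}, but it will also follow from part (ii) of the next lemma.

\begin{lemma}\label{lm:ears}
Let $G$ be constructed from a triangle as in Section 3, and let $\Pi=(\pi_1,\ldots,\pi_n)$ be any ear decomposition of $G$.
\begin{enumerate}[\rm(i)]
\item The end pairs of $\pi_2,\ldots,\pi_n$ are exactly the marked pairs.
\item For each $i\geq2$, some earlier ear contains both ends of $\pi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of steps. The triangle has one ear and no marked pair. Otherwise, let $G'$ be the graph before the last step.

Suppose that the last step is a subdivision with new vertex $w$. The ends of an ear have degree at least $3$, so $w$ is internal to one ear and lies on no other. Suppressing $w$ gives an ear decomposition of $G'$ with the same end pairs, and both claims carry over.

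Suppose that the last step is a duplication, creating edges $e,e'$ with ends $u,v$. Choose the names so that the ear of $e'$ does not precede that of $e$, and identify $G'$ with $G-e'$. There are two cases.

Case 1: $e'$ lies in a later ear $\pi_i$ than $e$. Then neither $u$ nor $v$ is internal to $\pi_i$, so $\pi_i=\{e'\}$. Omitting $\pi_i$ gives an ear decomposition of $G'$.

Case 2: $e$ and $e'$ lie in the same ear. This ear must be $\pi_1=\{e,e'\}$, and then $\pi_2$ joins $u$ to $v$. Now $(\pi_2\cup\{e\},\pi_3,\ldots,\pi_n)$ is an ear decomposition of $G'$, whose first ear has the same vertices as $\pi_2$.

In both cases the end pairs of $\Pi$ are those of the new decomposition together with $\{u,v\}$, which proves (i). The ear that contributes this extra pair has both ends on the earlier ear containing $e$. For all other ears, (ii) holds by induction.
\end{proof}

\begin{theorem}[Le]\label{th:main}
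The equality $\delta_1(M(G))=p_2(G;\Pi)$ holds for every series-parallel network $G$ with at least two edges and every ear decomposition $\Pi$ of $G$. In particular, all ear decompositions of $G$ have the same value of $p_2$.
\end{theorem}

\begin{proof}
If $G$ has two vertices, then $h(G;x)=x$ and every path is a single edge, so both sides are $0$. Otherwise, fix a construction of $G$ from a triangle (Lemma \ref{lm:triangle}). By Proposition \ref{pr:delta} and Lemma \ref{lm:ears}(i), $\delta_1(M(G))$ is the number of non-adjacent end pairs of $\Pi$. It remains to see that $p_2(G;\Pi)$ is the same number.

Let $\{u,v\}$ be an end pair, and let $\pi_j$ be the first ear containing both $u$ and $v$. By Lemma \ref{lm:ears}(ii), $\{u,v\}$ is not the end pair of $\pi_j$, so $u$ or $v$ is internal to $\pi_j$. No other ear containing both has this property, since a vertex is internal only to the first ear containing it. Hence all ears with ends $u,v$ are nested in $\pi_j$ alone, and they share one nest interval $I$, whose ends are $u,v$. So nest intervals correspond bijectively to end pairs.

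If $\ell(I)=1$, then $u,v$ are adjacent. Conversely, let $e$ be an edge joining $u$ and $v$. If $e$ is an ear by itself, then its nest interval is $I$. If not, then $u$ or $v$ is internal to the ear containing $e$. That ear is therefore $\pi_j$, and $I$ has length $1$. In either case $\ell(I)=1$. Thus $\ell(I)>1$ exactly when $u,v$ are not adjacent.
\end{proof}

\section{Applications}

Throughout this section, $G$ is a series-parallel network with at least three vertices and a fixed construction from a triangle, and $\Pi$ is an ear decomposition of $G$. We have seen that the nest intervals correspond, through their ends, to the marked pairs, and that $p_1(G;\Pi)$ counts the adjacent ones. We first describe these pairs in terms of $G$ alone.

\begin{corollary}\label{co:paths}
Two vertices are the ends of a nest interval of $\Pi$ if and only if they are joined by three internally disjoint paths. Consequently, $\delta_1(M(G))$ is the number of non-adjacent pairs of vertices joined by three such paths.
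\end{corollary}

\begin{proof}
We show that the pairs joined by three such paths are the marked pairs. The triangle has none, and a subdivision neither creates nor destroys one. Duplicating an edge gives three such paths between its ends, because the edge lies on a cycle. It affects no other pair, since internally disjoint paths between another pair cannot use both copies.
\end{proof}

For simple graphs, we recall this count as the \emph{intercourse number} of Xu \cite{Xu}, who showed that it is determined by the chromatic polynomial. We have not been able to consult that paper, and we claim no priority for this description of $\delta_1$.

Finally, we recover the formula for $p_1$ in \cite[Theorem 4.2]{Le}.

\begin{corollary}[Le]
The number of parallel classes of edges $e$ for which $G/e$ is not a block is $p_1(G;\Pi)$.
\end{corollary}

\begin{proof}
By Crapo's theorem \cite{Cr}, a connected graph with at least two edges is a block if and only if its invariant $\beta$ is nonzero. The identity $P(G;q)=P(G-e;q)-P(G/e;q)$ gives $\beta(G/e)=\beta(G)-\beta(G-e)$. By Lemma \ref{lm:beta}, this vanishes exactly when the ends of $e$ form a marked pair.
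\end{proof}

\begin{thebibliography}{99}

\bibitem{Br71} T. Brylawski, \emph{A combinatorial model for series-parallel networks}, Trans. Amer. Math. Soc. \textbf{154} (1971), 1--22.

\bibitem{Br77} T. Brylawski, \emph{The broken-circuit complex}, Trans. Amer. Math. Soc. \textbf{234} (1977), 417--433.

\bibitem{Cr} H. H. Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory \textbf{2} (1967), 406--417.

\bibitem{Ep} D. Eppstein, \emph{Parallel recognition of series-parallel graphs}, Inform. and Comput. \textbf{98} (1992), 41--55.

\bibitem{JL} M. Juhnke-Kubitzke and D. V. Le, \emph{Flawlessness of $h$-vectors of broken circuit complexes}, Int. Math. Res. Not. IMRN (2018), no. 5, 1347--1367; arXiv:1604.02938.

\bibitem{Le} D. V. Le, \emph{Broken circuit complexes of series-parallel networks}, European J. Combin. \textbf{51} (2016), 12--36. Numbering follows arXiv:1404.1728.

\bibitem{Mi} I. Mizukai, \emph{Local shellings of broken-circuit complexes via boundary states and the chromatic specialization of the Negami polynomial}, preprint (2026), arXiv:2610.02279.

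\bibitem{Ro} G.-C. Rota, \emph{On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrsch. Verw. Gebiete \textbf{2} (1964), 340--368.

\bibitem{Wh} H. Whitney, \emph{A logical expansion in mathematics}, Bull. Amer. Math. Soc. \textbf{38} (1932), 572--579.

\bibitem{Xu} S. Xu, \emph{Classes of chromatically equivalent graphs and polygon trees}, Discrete Math. \textbf{133} (1994), 267--278.

\end{thebibliography}

\end{document}
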